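\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\bd}{{\boldsymbol d}}
\newcommand{\bm}{{\boldsymbol m}}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\mC}{{\mathcal C}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\operatorname{ev}}
\def\ov#1{\overline{#1}}
\def\pair#1#2{\langle #1,#2\rangle}
\def\dcorr#1{\langle\!\langle #1\rangle\!\rangle}

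\begin{document}

\title[Convergence of twisted quantum cohomology]
{Convergence of Twisted Quantum Cohomology by an A Priori Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iritani proved that if the big quantum cohomology of a smooth projective
variety $X$ converges, then so does its twist by a sum of nef line bundles.
We give a short proof. The quantum Riemann--Roch theorem of Coates and
Givental is read as a linear equation, and one elementary inequality for
Laurent polynomials bounds its solution. The same proof gives convergence of
the twist by an arbitrary vector bundle when the equivariant parameter is
non-zero, and by a convex vector bundle for all values of that parameter.
\end{abstract}
\maketitle

\section{Introduction}

The quantum product of a smooth projective variety $X$ is defined by formal
power series in variables $x$ centered at the large radius limit $x=0$.
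Their convergence is conjectured in general and known for special classes of
varieties; see \cite{iritani-localization,LLYZ,milanov} for recent cases and
\cite{mclean} for a weaker bound valid for every $X$. It is therefore useful
to know which constructions preserve convergence. This paper concerns the
twisted quantum cohomology $QH^*_{S^1}(X,E)$, defined by inserting the
equivariant Euler class associated with a vector bundle $E$. Its structure
constants are power series in $x$ with coefficients in
$\C[\lambda,\lambda^{-1}]$, where $\lambda$ is the equivariant parameter.

Call $E$ \emph{convex} if its pull-back by every map $\Proj^1\to X$ is a sum
of line bundles of non-negative degree. A nef line bundle is convex, and so
is a direct sum of nef line bundles. We prove the following.

\begin{theorem}\label{thm:main}
Suppose that the structure constants of the big quantum cohomology $QH^*(X)$
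converge near $x=0$. Let $E$ be a vector bundle on $X$.

{\rm (i)} For every compact set $Z\subset\C\setminus\{0\}$ there is a
neighborhood $V$ of $x=0$ such that the structure constants of
$QH^*_{S^1}(X,E)$ converge absolutely and uniformly for
$(\lambda,x)\in Z\times V$.

{\rm (ii)} If $E$ is convex, the structure constants lie in
$\C[\lambda][\![x]\!]$, and the same conclusion holds for every compact set
$Z\subset\C$. In particular, the non-equivariant limit $QH^*(X,E)$ converges.
\end{theorem}

For sums of nef line bundles, this is the main theorem of Iritani
\cite[Theorem 1.1]{iritani}. If $Y\subset X$ is cut out by a transverse
section of a convex bundle $E$, the twisted invariants at $\lambda=0$ are the
invariants of $Y$ with insertions pulled back from $X$, summed over the curve
classes with a given image in $H_2(X,\Z)$ \cite{KKP}. So (ii) gives the
convergence of this part of $QH^*(Y)$, whether or not $E$ splits.

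Iritani's proof starts from the hypergeometric modification of the
$J$-function. It places the resulting divergent connection in suitable local
rings of power series with factorial estimates. It then removes the divergence
by a gauge transformation, which is estimated by a non-linear induction
\cite[Proposition 4.8]{iritani}. We know of no other proof in the literature.
The same gauge fixing result is used for toric stacks in \cite{CCIT-hodge},
and Koto's convergence theorem for toric bundles \cite{koto} also passes
through a connection attached to an $I$-function.

Our proof needs neither the hypergeometric modification nor gauge fixing.
The quantum Riemann--Roch theorem \cite{CG} gives an identity
\[
R\,L\,h=\id+U_1\hbar^{-1}+O(\hbar^{-2}).
\]
Here $R$ is an explicit series in $\hbar$, $L$ is the fundamental solution of
$X$, $h$ is an unknown series in $\hbar$, and $U_1$ determines the twisted
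product. The coefficients of $R$ grow like $k!$, and those of $L^{\pm1}$ decay
like $1/k!$. We estimate the product $f=Lh$ in place of $h$, in a norm which
balances these two rates. The decay of $L^{\pm1}$ bounds the negative part of
$f$ by its non-negative part. The identity bounds the non-negative part by
$1+\frac14\|f\|$. Together these give $\|f\|\le4$, and the theorem follows.

Several ingredients come from earlier work. Birkhoff factorization was used to
recover quantum cohomology by Coates and Givental \cite{CG} and by Guest
\cite{guest}. Treating a factorization near the identity by projection onto
non-negative powers is classical \cite{clancey-gohberg}. The decay of $L$ is
\cite[Lemma 4.1]{iritani}, which we reprove from the differential equation.
Factorial weights of the shape we use occur in \cite{iritani} and in Coates and
Iritani's study of descendant potentials \cite{coates-iritani}. Homogeneity is
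used to reach the non-equivariant limit in \cite{iritani-localization} as well.
The new step is the linear estimate of Proposition \ref{prop:key}. Apart from
standard properties of Gromov--Witten invariants, the only result we quote in
the proof is Theorem \ref{thm:CG}, which is a statement about formal power
series.

As in \cite{iritani}, cohomology means even cohomology throughout.
Section 2 fixes notation, Section 3 derives the identity above, and Section 4
contains the estimates and the proof of Theorem \ref{thm:main}.

\section{Twisted quantum $D$-modules}

Put $H=H^{\rm even}(X,\C)$ and $N=\dim X$. Choose a homogeneous basis
$p_0=1,p_1,\dots,p_\nu$ of $H$ in which $p_1,\dots,p_r$ is an integral basis of
$H^2(X)$ that is non-negative on effective curves. Write $\tau=\sum_jt_jp_j$.
For an effective class $\bd$, put $Q^\bd=\prod_{a=1}^rQ_a^{\pair{p_a}{\bd}}$
and $|\bd|=\sum_{a=1}^r\pair{p_a}{\bd}$.

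Let $\pi$ and $\ev$ be the projection and the evaluation map of the universal
curve over $\ov M_{0,n}(X,\bd)$. The virtual bundle
$E_{n,\bd}=R^\bullet\pi_*\ev^*E$ has rank $\rk E+\pair{c_1(E)}{\bd}$.
Given an invertible multiplicative characteristic class $\bc$, set
$(\alpha,\beta)^\bc=\int_X\alpha\,\beta\,\bc(E)$ and
\[
\dcorr{\alpha_1\psi^{k_1},\dots,\alpha_l\psi^{k_l}}^\bc
=\sum_{\bd,n}\frac{Q^\bd}{n!}\int_{[\ov M_{0,l+n}(X,\bd)]^{\rm virt}}
\bc(E_{l+n,\bd})\prod_{i=1}^l\ev_i^*(\alpha_i)\psi_i^{k_i}
\prod_{i=l+1}^{l+n}\ev_i^*\tau,
\]
omitting unstable terms. The twisted quantum product is defined by
$(\alpha*^\bc\beta,\gamma)^\bc=\dcorr{\alpha,\beta,\gamma}^\bc$.
By the divisor equation, its structure constants are power series in
\[
x=(t_0,q_1,\dots,q_r,t_{r+1},\dots,t_\nu),\qquad q_a=Q_ae^{t_a}.
\]
They converge near $x=0$ if and only if they converge near $(Q,t)=0$: substitute
$q_a=Q_ae^{t_a}$ in one direction, and set $t_1=\dots=t_r=0$ in the other.

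We use three classes. The class $\bc=1$ gives $QH^*(X)$, and in this case we
drop the superscript. The other two are the total Chern class and the
equivariant Euler class,
\begin{equation}\label{eq:classes}
c_\eps(W)=\sum_{k\ge0}\eps^kc_k(W),\qquad
e_\lambda(W)=\lambda^{\rk W}c_{1/\lambda}(W).
\end{equation}
We mark them by the superscripts $\eps$ and $\lambda$. The product
$*^\lambda$ is that of $QH^*_{S^1}(X,E)$.

The fundamental solution
$L^\bc(\tau,\hbar)=\sum_{k\ge0}L^\bc_k(\tau)\hbar^{-k}$ of the quantum
$D$-module is defined by $L^\bc_0=\id$ and
$(L^\bc_k\alpha,\beta)^\bc=\dcorr{\alpha,\beta\psi^{k-1}}^\bc$ for $k\ge1$.
The topological recursion relation and the divisor and string equations give
the following standard identities \cite{CG,pandharipande}:
\begin{gather}
\label{eq:qde}
\hbar\frac{\partial L^\bc}{\partial t_j}=L^\bc\circ(p_j*^\bc),\qquad
\hbar Q_a\frac{\partial L^\bc}{\partial Q_a}
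=L^\bc\circ(p_a*^\bc)-p_aL^\bc,\\
\label{eq:L1}
L_1^\bc(\tau)1=\tau,\qquad
\frac{\partial L_1^\bc}{\partial t_j}=p_j*^\bc.
\end{gather}
Here and below a cohomology class acts on $H$ by the cup product.
We also use the unitarity of $L$ \cite{givental-elliptic}. If $\dagger$ denotes
the adjoint for the Poincar\'e pairing, it says that
\begin{equation}\label{eq:unitarity}
M:=L^{-1}=\sum_{k\ge0}M_k\hbar^{-k},\qquad M_k=(-1)^kL_k^\dagger.
\end{equation}

\section{Coates--Givental's quantum Riemann--Roch}

\subsection{Lagrangian cones}
Write $y=(Q,t,\eps)$, and let $\frm$ be the maximal ideal of $\C[\![y]\!]$. Put
\[
\mH=H\otimes\C[\hbar,\hbar^{-1}][\![y]\!],\qquad
\mH_+=H\otimes\C[\hbar][\![y]\!].
\]
The graphs of the differentials of the untwisted and the $c_\eps$-twisted genus
zero descendant potentials are formal germs of cones $\mC$ and $\mC^\eps$ in
$\mH$. We have $c_\eps=\exp(\sum_ks_k\ch_k)$, where
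\[
s_{-1}=s_0=0,\qquad s_k=(-1)^{k-1}(k-1)!\,\eps^k\quad(k\ge1).
\]
The following is \cite[Section 6 and Corollary 4]{CG} for these values of
$s_k$. See \cite{givental-symplectic} and \cite[Appendix B]{CCIT-twisted} for
part (i), the latter for twisted theories over complete local rings.

\begin{theorem}[Coates--Givental]\label{thm:CG}
{\rm (i)} The tangent space to $\mC$ at the point $-\hbar L(\tau,-\hbar)1$ is
$L(\tau,-\hbar)\mH_+$. The tangent space to $\mC^\eps$ at any of its points is
$L^\eps(\sigma,-\hbar)\mH_+$ for some $\sigma\in H\otimes\frm$.

{\rm (ii)} We have $\mC^\eps=\Delta(\hbar)\,\mC$, where the $B_{2m}$ are the
Bernoulli numbers and
\[
\Delta(\hbar)=c_\eps(E)^{-1/2}\exp\Biggl(\sum_{m,l\ge0}
s_{2m+l-1}\frac{B_{2m}}{(2m)!}\ch_l(E)\,\hbar^{2m-1}\Biggr).
\]
\end{theorem}

\subsection{The symplectic transformation as a linear equation}
Separating the terms with $m=0$, we write
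$\Delta(-\hbar)=e^{-\theta/\hbar}R(\hbar)$, where
\begin{equation}\label{eq:R}
\theta=\sum_{l=2}^Ns_{l-1}\ch_l(E),\qquad
R=\exp\Biggl(-\sum_{k\ge0}\sum_{l=0}^Nb_ks_{k+l}\ch_l(E)\,\hbar^k\Biggr).
\end{equation}
Here $b_0=1/2$, $b_{2m-1}=B_{2m}/(2m)!$ and $b_{2m}=0$ for $m\ge1$. Thus
$|b_k|\le1$ for all $k$. The class $\theta$ is a polynomial in $\eps$, and $R$
belongs to $\End(H)\otimes\C[\hbar][\![\eps]\!]$.

\begin{proposition}\label{prop:equation}
There are $\hat\tau\in H\otimes\frm$ and
$h\in\End(H)\otimes\C[\hbar][\![y]\!]$ such that $\hat\tau|_{\eps=0}=\tau$ and
\begin{equation}\label{eq:main}
R\,L\,h=\id+U_1\hbar^{-1}+O(\hbar^{-2}),\qquad
U_1=\theta+L_1^\eps(\hat\tau).
\end{equation}
\end{proposition}

\begin{proof}
The linear map $\Delta$ carries tangent spaces of $\mC$ to tangent spaces of
$\mC^\eps$. After changing the sign of $\hbar$, Theorem \ref{thm:CG} therefore
gives
\[
\Delta(-\hbar)L(\tau,\hbar)\mH_+=L^\eps(\hat\tau,\hbar)\mH_+
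\]
for some $\hat\tau\in H\otimes\frm$. The columns of $L^\eps(\hat\tau,\hbar)$ lie
in this space, so $RLh=e^{\theta/\hbar}L^\eps(\hat\tau,\hbar)$ for some $h$ as
in the statement. This implies \eqref{eq:main}.

At $\eps=0$ we have $R=\id$, $\theta=0$ and $L^\eps=L$, so that
$h=L(\tau,\hbar)^{-1}L(\hat\tau,\hbar)=\id+O(\hbar^{-1})$. Since $h$ contains no
negative powers of $\hbar$, it equals $\id$ there. Hence
$L_1(\hat\tau)=L_1(\tau)$ at $\eps=0$, and \eqref{eq:L1} gives
$\hat\tau|_{\eps=0}=\tau$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Estimates for $L$ and $R$}
From now on we assume that $QH^*(X)$ converges. For $A\in\End(H)$, let $|A|$ be
the larger of the operator norms of $A$ and $A^\dagger$, with respect to a fixed
norm on $H$. For $A=\sum_\bm A_\bm y^\bm\in\End(H)[\![y]\!]$ and $\delta>0$, put
\[
|A|_\delta=\sum_\bm|A_\bm|\,\delta^{|\bm|}\in[0,\infty],
\]
where $|\bm|$ is the total degree. This is submultiplicative, invariant under
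$\dagger$ and non-decreasing in $\delta$. The series $A$ converges near $y=0$ if
and only if $|A|_\delta<\infty$ for some $\delta$.

\begin{lemma}\label{lem:L}
There are $\delta_0,C>0$ such that $|L_k|_\delta=|M_k|_\delta\le C^k/k!$ for all
$k\ge0$ and $\delta\le\delta_0$.
\end{lemma}

\begin{proof}
Let $k\ge1$. A term of $L_k$ of degree $\bd$ with $n$ insertions of $\tau$ has
total degree $n+|\bd|\ge1$ in $y$. It vanishes unless $k-1$ is at most the
virtual dimension $N-1+n+\pair{c_1(X)}{\bd}$. So there is $\kappa>0$, independent
of $k$, such that every monomial in $L_k$ has degree at least $k/\kappa$.

The operator $D=\sum_aQ_a\partial_{Q_a}+\sum_jt_j\partial_{t_j}$ multiplies a
monomial in $(Q,t)$ by its degree. Put $p=p_1+\dots+p_r$ and $A=(p+\tau)*$.
By \eqref{eq:qde}, $DL_k=L_{k-1}A-pL_{k-1}$. Therefore
\[
\frac k\kappa\,|L_k|_\delta\le|DL_k|_\delta
\le\bigl(|A|_\delta+|p|\bigr)\,|L_{k-1}|_\delta.
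\]
By assumption $|A|_{\delta_0}<\infty$ for some $\delta_0$. The bound for $L_k$
follows with $C=\kappa(|A|_{\delta_0}+|p|)+1$. The equality with $|M_k|_\delta$
comes from \eqref{eq:unitarity}.
\end{proof}

\begin{lemma}\label{lem:R}
Write $R=\id+\sum_{k\ge0}R_k\hbar^k$. For every $b>0$, the sum
$\sum_{k\ge0}|R_k|_\delta\,b^k/k!$ tends to zero as $\delta\to0$.
\end{lemma}

\begin{proof}
The norm $n(\sum_kF_k\hbar^k)=\sum_k|F_k|_\delta\,b^k/k!$ is submultiplicative,
because $(k+l)!\ge k!\,l!$. We have $s_0=0$ and
$|s_{k+l}|_\delta\le(k+l)!\,\delta^{k+l}\le k!\,l!\,(2\delta)^{k+l}$.
So \eqref{eq:R} gives
\[
n(\log R)\le\sum_{\substack{k\ge0,\ 0\le l\le N\\(k,l)\ne(0,0)}}
l!\,|\ch_l(E)|\,(2\delta)^l(2b\delta)^k,
\]
which tends to zero with $\delta$. Finally, $n(R-\id)\le e^{n(\log R)}-1$.
\end{proof}

\subsection{The a priori estimate}
The next statement involves only finite sums.

\begin{proposition}\label{prop:key}
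Let $\mA$ be a unital algebra over $\C$ with a submultiplicative norm
$|\cdot|$ such that $|1|=1$. Let $L=\sum_{k\ge0}L_k\hbar^{-k}$ and
$M=\sum_{k\ge0}M_k\hbar^{-k}$ be mutually inverse elements of $\mA[\hbar^{-1}]$.
Let $R=1+\sum_{k\ge0}R_k\hbar^k$ and $h$ be elements of $\mA[\hbar]$. Suppose
that, for some $a>0$,
\[
|L_k|,\,|M_k|\le\frac{(a/4)^k}{k!}\quad(k\ge0),\qquad
\sum_{k\ge0}|R_k|\frac{(2a)^k}{k!}\le\frac14.
\]
If $RLh=1+U_1\hbar^{-1}+O(\hbar^{-2})$, then $|U_1|\le5a$.
\end{proposition}

\begin{proof}
Replacing $\hbar$ by $a\hbar$, we may assume $a=1$. Put $w_k=1/k!$ and
$w_{-k}=k!$ for $k\ge0$. For a Laurent polynomial $g=\sum_kg_k\hbar^k$, put
$\|g\|=\sum_kw_k|g_k|$. Let $g_+$ be the part of $g$ with $k\ge0$, and let
$g_-=g-g_+$. We show that $f=Lh$ satisfies
\begin{equation}\label{eq:two}
\|f_-\|\le\|f_+\|,\qquad\|f_+\|\le1+\tfrac14\|f\|.
\end{equation}

Since $h=Mf$, we have $h_j=\sum_{i\ge0}M_if_{j+i}$ for $j\ge0$. Thus, for $k\ge1$,
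\[
f_{-k}=\sum_{j\ge0}L_{k+j}h_j
=\sum_{l\ge0}\Biggl(\sum_{i=0}^lL_{k+l-i}M_i\Biggr)f_l.
\]
The inner sum has norm at most
\[
\sum_{i=0}^l\frac{4^{-k-l}}{(k+l-i)!\,i!}\le\frac{2^{-k-l}}{(k+l)!}
\le\frac{2^{-k}}{k!\,l!}.
\]
Hence $k!\,|f_{-k}|\le2^{-k}\|f_+\|$. Summing over $k\ge1$ gives the first
inequality in \eqref{eq:two}.

For $l\ge0$ and $k\ge-l$ we have $w_{k+l}\le2^lw_k/l!$. For $k\ge0$ this follows
from $(k+l)!\ge k!\,l!$, and for $k<0$ it says that $\binom{l}{-k}\le2^l$.
Consequently
\[
\bigl\|\bigl((R-1)f\bigr)_+\bigr\|
\le\sum_{l\ge0}\sum_{k\ge-l}w_{k+l}|R_l|\,|f_k|
\le\sum_{l\ge0}\frac{2^l|R_l|}{l!}\,\|f\|\le\tfrac14\|f\|.
\]
The hypothesis $(Rf)_+=1$ reads $f_+=1-((R-1)f)_+$. This gives the second
inequality in \eqref{eq:two}.

Now $\|f\|\le2\|f_+\|\le2+\frac12\|f\|$. As $\|f\|$ is finite, $\|f\|\le4$.
In particular $|f_{-l-1}|\le4/l!$ for $l\ge0$, and so
\[
|U_1|=\Bigl|f_{-1}+\sum_{l\ge0}R_lf_{-l-1}\Bigr|
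\le4+4\sum_{l\ge0}\frac{|R_l|}{l!}\le5.\qedhere
\]
\end{proof}

\begin{remark}
The choice of $f$ as the unknown matters, because multiplication by $L$ need not
be bounded for $\|\cdot\|$ uniformly in the degree. For $X$ a point,
$L=e^{t/\hbar}$ and $\|(L\hbar^n)_+\|=(1+|t|)^n\|\hbar^n\|$. The proof uses $L$
only through the map $f_+\mapsto f_-$, which is bounded.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Convergence of $U_1$.}
Take $C$ and $\delta_0$ from Lemma \ref{lem:L}, and put $a=4C$. By Lemma
\ref{lem:R}, we can choose $\delta\le\delta_0$ with
$\sum_k|R_k|_\delta(2a)^k/k!\le1/4$. For $n\ge0$, let
$\mA_n=\End(H)\otimes\C[\![y]\!]/\frm^{n+1}$, with the submultiplicative norm
$\sum_{|\bm|\le n}|A_\bm|\delta^{|\bm|}$. Over $\mA_n$, the series $L$ and $M$
become polynomials in $\hbar^{-1}$, and $R$ and $h$ become polynomials in
$\hbar$. Proposition \ref{prop:key} applies to \eqref{eq:main} and bounds the
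norm of $U_1$ in $\mA_n$ by $5a$, for every $n$. Hence $|U_1|_\delta\le5a$.

\emph{Convergence of $*^\eps$.}
It follows that $L_1^\eps(\hat\tau)=U_1-\theta$ converges near $y=0$. By
\eqref{eq:L1}, so does $\hat\tau=L_1^\eps(\hat\tau)1$. Since
$\hat\tau|_{\eps=0}=\tau$, the analytic map
$(Q,\tau,\eps)\mapsto(Q,\hat\tau,\eps)$ fixes the origin and has invertible
differential there. Composing with its analytic inverse, we find that
$L_1^\eps(\tau)$ converges near $y=0$. By \eqref{eq:L1} again, so do the
operators $p_j*^\eps=\partial L_1^\eps/\partial t_j$.

\emph{Dependence on $\lambda$.}
By \eqref{eq:classes} and the formula for the rank of $E_{n,\bd}$, the product
$*^\lambda$ is obtained from $*^\eps$ by the substitution
\[
\eps=1/\lambda,\qquad Q^\bd\mapsto\lambda^{\pair{c_1(E)}{\bd}}Q^\bd.
\]
So $*^\lambda$ converges near $x=0$ for any fixed $\lambda=\lambda_0$ with
$|\lambda_0|$ sufficiently large. By the virtual dimension formula, $*^\lambda$
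is homogeneous for the grading
\[
\deg\lambda=2,\qquad\deg q^\bd=2\pair{c_1(X)-c_1(E)}{\bd},\qquad
\deg t_j=2-\deg p_j.
\]
Each structure constant therefore has the form
\begin{equation}\label{eq:series}
\sum_\bm u_\bm\,\lambda^{e(\bm)}x^\bm,\qquad u_\bm\in\C,
\end{equation}
where $e(\bm)\in\Z$ is an affine-linear function of $\bm$. In particular
$|e(\bm)|=O(1+|\bm|)$, so convergence at $\lambda_0$ gives
$|u_\bm|\le B^{1+|\bm|}$ for some $B$. For compact $Z\subset\C\setminus\{0\}$ we
obtain a constant $B_Z$ such that
\begin{equation}\label{eq:bound}
|u_\bm\lambda^{e(\bm)}|\le B_Z^{1+|\bm|}\qquad(\lambda\in Z).
\end{equation}
This proves (i).

Suppose that $E$ is convex. We recall why no negative powers of $\lambda$ occur
(cf.\ \cite{pandharipande}). Let $\phi\colon\Sigma\to X$ be a genus zero stable
map with third marked point $z_3$. As $\Sigma$ is a tree, $\phi^*E(-z_3)$ has a
filtration whose quotients are the restrictions of $\phi^*E$ to the components,
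each twisted down by one point. Hence $H^1(\Sigma,\phi^*E(-z_3))=0$. Thus
$E_{n,\bd}$ is a vector bundle which surjects onto $\ev_3^*E$, with kernel a
vector bundle $E'_{n,\bd}$. In
$e_\lambda(E_{n,\bd})=\ev_3^*e_\lambda(E)\cdot e_\lambda(E'_{n,\bd})$, the first
factor cancels against the twist in the pairing that defines $*^\lambda$, and
the second is a polynomial in $\lambda$. So $u_\bm=0$ in \eqref{eq:series}
whenever $e(\bm)<0$. The bound \eqref{eq:bound} on a circle $|\lambda|=\rho$
then holds on the whole disc $|\lambda|\le\rho$. This proves (ii).
\end{proof}

\end{document}
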